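\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\title{Replica Cluster Moves that Provably Equilibrate 2-Dimensional Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}
\abstract{Houdayer's cluster algorithm for 2-dimensional spin glasses
is known to be fast only from simulations. We show that it can need a
time exponential in the number of spins, whatever the numbers of
replicas and temperatures. We then repair it by running the same three
kinds of update on a lattice to which a tree of auxiliary edges has
been added. Our main result is that the modified algorithm equilibrates
every planar spin glass in zero field, at every temperature, in a time
polynomial in the size and in $\beta$. It also tolerates crossing
diagonal bonds up to an explicit strength. The proof adapts the recent
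approximation scheme for perfect matchings. The degree of the
polynomial is large.}
\maketitle

\section{Introduction}
\subsection{General considerations}
Houdayer~\cite{Houdayer} combined one-spin flips and exchange Monte
Carlo (EMC)~\cite{HN} with a cluster move between two replicas at the
same temperature, building on the replica Monte Carlo of Swendsen and
Wang~\cite{SW}. This method and its descendants~\cite{ZOK,Chilin} are
standard tools for spin glasses. The evidence for their speed is
numerical, as it is for the worm algorithm~\cite{Wang}. Lower bounds
for such cluster moves are known for independent set
problems~\cite{Cain}, but we know of no upper bound valid at all
temperatures.

We prove two results. Distances between distributions are in total
variation.

\begin{theorem}\label{thm_main}
Consider an Ising model in zero field on a planar graph with $N$ spins
and any couplings $|J_{ij}|\le1$. For all $\beta\ge0$ and $0<\delta<1$,
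the algorithm of section~\ref{sec_algo} returns a configuration within
distance $\delta$ of the Gibbs distribution, in a time polynomial in
$N$, $\beta$ and $\ln(1/\delta)$.
\end{theorem}

\begin{theorem}\label{thm_slow}
There are samples on the square lattice with $N$ spins, $|J_{ij}|\le1$
and $\beta\le N^2$ on which the algorithm of~\cite{Houdayer} needs
$e^{\Omega(N)}$ updates to equilibrate from its worst initial
condition. This holds for any number of replicas and any set of
temperatures containing $1/\beta$.
\end{theorem}

Theorem~\ref{thm_main} holds for every realisation of the disorder.
For the $\pm J$ model, $\beta=O(N+\ln(1/\delta))$ gives a uniformly
random ground state to accuracy $\delta$, so $T=0$ is included.
Section~\ref{sec_cross} extends the theorem to a non-planar model.

The strategy behind theorem~\ref{thm_main} comes from the approximation
scheme for perfect matchings of~\cite{OpenAI}, simplified
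in~\cite{LiuMeng}. We take four ideas from it:
\begin{itemize}
\item weak auxiliary edges organised by a bottleneck tree;
\item the interpolation that bounds their total weight;
\item a signed identity that cuts a long loop into pieces;
\item the use of many replicas to absorb interaction terms.
\end{itemize}
Learning weights by annealing goes back to~\cite{JSV}. We carry this
programme out directly for the unsatisfied bonds of a spin glass. There
it needs neither vertex scalings nor quadrangulations, and it takes the
form of Houdayer's algorithm, with cluster moves at equal temperature
and ordinary EMC. All the proofs are given below.

We fall short in two respects. First, polynomial-time sampling is not
new in itself. Pfaffian methods sample planar samples exactly, and far
faster~\cite{TM,LiuExact}, and some polynomial Markov chain can also be
obtained from~\cite{OpenAI} through a dimer representation. What we add
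is the guarantee for a cluster algorithm of Houdayer's type, and its
exponential separation from the original. Second, we do not settle the
physical claims of~\cite{Houdayer}, that $T_c=0$ and
$\xi\sim e^{2\beta J}$. Later numerical work disputes the
second~\cite{Jorg,THM}.

\subsection{Models}
The Hamiltonian is $H=-\sum_{ij}J_{ij}S_iS_j$, on a planar graph that
we may take connected. We describe a configuration by its unsatisfied
bonds, drawn as a set $F$ of dual edges. Write $\partial F$ for the set
of vertices of odd degree in $F$, and $\oplus$ for symmetric
difference. Up to a global flip, the spin configurations are the sets
$F$ with $\partial F=X$, where $X$ is the set of frustrated faces. The
weight of $F$ is $\exp(-2\beta\sum_F|J_{ij}|)$.

After subdividing the dual edges we have an instance of the following
problem, with $n=O(N(1+\beta))$. A connected graph $G=(V,E)$ without
self-loops has at most $n$ vertices and $n$ edges, and edge lengths
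$0\le\ell_e\le1$. A set $X\subset V$ of even size is given. We must
sample $F$ with $\partial F=X$ and weight $e^{-\ell(F)}$, where
$\ell(F)=\sum_{e\in F}\ell_e$. Planarity is not used again.

Let $Z(S)=\sum_{\partial F=S}e^{-\ell(F)}$. Fix a vertex $r$ and put
$Y=X\oplus r$. Define
\begin{equation}
z_v=Z(Y\oplus v),
\end{equation}
and let $\pi_v$ be the corresponding distribution. Our target is
$\pi_r$, and $\ln z_v$ is the free energy landscape of one mobile
frustrated plaquette. Flipping an edge $uv$ shows that
$|\ln z_u-\ln z_v|\le1$.

\section{The algorithm}\label{sec_algo}
\subsection{The auxiliary tree}
Call heights $(h_v)$ \emph{accurate} if $|h_v-\ln z_v-c|\le1$ for all
$v$ and some constant $c$. Accurate heights differ by at most $3$
across an edge. We assume them known until section~\ref{sec_heights}.

Order the vertices by decreasing height. Let $B_v$ be the component of
$v$ in the subgraph induced by $v$ and the vertices before it. The
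parent of $v$ is the first vertex outside $B_v$ that is adjacent to
$B_v$. This defines a tree rooted at the last vertex, in which $B_v$
consists of $v$ and its descendants.

Give each tree edge a length equal to its height difference, which is
at most $3$, and let $d$ be the resulting distance. If $o$ is the
nearest common ancestor of $p$ and $q$, then
\begin{equation}\label{eq_dist}
d(p,q)=h_p+h_q-2h_o .
\end{equation}
Moreover $p$ and $q$ are joined in $G$ by a path inside $B_o$, on which
$h\ge h_o$. For an edge $uv$ of $G$ one end is an ancestor of the
other, so $d(u,v)\le3$.

We build an enlarged graph $\hat G$ in three steps.
\begin{enumerate}
\item Add to $G$ a disjoint copy of this tree.
\item Join each vertex of $G$ to its copy by a \emph{link} of length
$\Lambda$, where $e^{\Lambda}=50\,n^{3/2}$.
\item Replace each vertex of degree above $3$ by a path of vertices of
degree $3$ joined by edges of length zero. If the vertex is required to
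have odd degree, impose this on one vertex of the path.
\end{enumerate}
The last step changes neither the configurations nor their weights.

The graph $\hat G$ has $m=O(n)$ edges. The added edges form a spanning
tree $\mathcal T$, and $\mathcal T[a,b]$ denotes its path from $a$ to
$b$. With $D=2\Lambda+3$, every edge $uv$ of $\hat G$ satisfies
\begin{equation}\label{eq_stretch}
\ell_{uv}\le D,\qquad \ell(\mathcal T[u,v])\le D .
\end{equation}

To sample $\pi_w$ we work with edge sets $F$ of $\hat G$ such that
$\partial F=Y\oplus w$. Each subset of $E$ extends to exactly one such
set. Those that use no link are the configurations of $G$, with their
original weights.

\subsection{The cluster Monte Carlo step}
For a path $\alpha$ from $p$ to $q$, write
$\bar\alpha=\alpha\oplus\mathcal T[p,q]$. Flipping $\bar\alpha$
preserves $\partial F$. The analogue of a one-spin flip is the
\emph{local move}: choose $e\in E$ uniformly and flip $\bar e$, with
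Metropolis acceptance.

Now take two replicas $F$ and $F'$ at the same temperature. Since
degrees are at most $3$, the set $F\oplus F'$ is a union of disjoint
loops. Flipping one loop in both replicas conserves their total energy.
This is Houdayer's move, applied to one cluster boundary. We generalise
it so that part of a loop can be flipped and closed through the tree.
The \emph{cluster move} is as follows.
\begin{enumerate}
\item Choose uniformly two vertices $a$ and $b$, a directed edge, and
an integer $1\le k\le m$.
\item Starting along the chosen edge, follow
$F\oplus F'\oplus\mathcal T[a,b]$ for $k$ distinct edges, passing only
through vertices of degree $2$ in that set. If this is impossible, do
nothing. Otherwise call the resulting path $\alpha$.
\item Flip $\bar\alpha$ in both replicas, with Metropolis acceptance.
\end{enumerate}
The move leaves $F\oplus F'$ unchanged, so each choice in step 1 acts
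as an involution and detailed balance holds. There are at most $2m^4$
such choices.

\subsection{Description of the algorithm}
Let $M=\lceil mD\rceil$. For $j=0,\dots,M$, let $\mu_j$ be the
distribution on the configurations of $\hat G$ with weight
$e^{-j\ell(F)/M}$. We keep $R$ replicas at each level $j$, where
\begin{equation}
\kappa=16\,m^6e^{12D},\qquad R=\lceil10^3\kappa\rceil .
\end{equation}
Both numbers are polynomial in $n$.

At each step choose uniformly a level $j$, two distinct replicas at
that level, and one replica at level $j+1$. With probability $1/2$ do
nothing. Otherwise perform one of the following, chosen uniformly.
\begin{enumerate}
\item {\bf Local move} on the first replica.
\item {\bf Cluster move} on the first two replicas.
\item {\bf EMC} between the first and the third (nothing if $j=M$).
\end{enumerate}
After equilibration we read a replica at level $M$. We return it if it
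uses no link, and otherwise start again.

\section{The equilibration time}
\subsection{The tree is rarely used}
We first bound the weight of three mobile plaquettes. Put
\begin{equation}
W(p,q,w)=\frac{Z(Y\oplus p\oplus q\oplus w)}{z_pz_qz_w},
\end{equation}
so that $W(q,q,w)=z_q^{-2}$.

\begin{lemma}\label{lem_three}
Suppose that $z_v\ge\zeta$ at all vertices of a path of $G$ from $p$ to
$q$. Then $W(p,q,w)\le6n/\zeta^2$ for every $w$. This remains true,
with $Z$ and $z$ recomputed, if edges of arbitrary non-negative weight
are added between vertices of $G$.
\end{lemma}

\begin{proof}
For any four vertices,
\begin{equation}\label{eq_simplex}
W(p,q,w)\le W(x,q,w)+W(p,x,w)+W(p,q,x).
\end{equation}
If two of them coincide, the left side equals one of the terms on the
right. Otherwise take $F$ with boundary $Y\oplus p\oplus q\oplus w$ and
$F'$ with boundary $Y\oplus x$. The set $F\oplus F'$ contains a path
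from $x$ to one of $p,q,w$. Select one by a rule depending only on
$F\oplus F'$, and flip it in both sets. This map is injective and
preserves the product of the weights. Dividing the resulting inequality
by $z_xz_pz_qz_w$ gives~(\ref{eq_simplex}).

Let $x$ follow $p$ on the given path. Flipping the edge $px$ shows that
each of the last two terms of~(\ref{eq_simplex}) is at most
$e/(z_pz_x)\le e/\zeta^2$. We move $p$ to $q$ in fewer than $n$ such
steps and finish with $W(q,q,w)\le\zeta^{-2}$. \qed
\end{proof}

\begin{lemma}\label{lem_rare}
If the heights are accurate then, for every $w$, a sample of $\mu_M$
uses no link with probability at least $1/2$.
\end{lemma}

\begin{proof}
Only height differences enter the construction, so take $c=0$. Let
$\eta=e^{-2\Lambda}=1/(2500n^3)$. Add to $G$, for every pair $p\ne q$,
an edge of weight $s\eta e^{-d(p,q)}$, where $0\le s\le1$. Write
$Z_s$ and $z_v(s)$ for the new partition functions.

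A configuration of $\hat G$ uses the links at some even set $S$. Its
edges in the copied tree split into edge-disjoint paths pairing the
points of $S$. Replacing each path and its two links by one added edge
preserves the weight at $s=1$, and is injective. So the partition
function of $\hat G$ is at most $z_w(1)$.

The functions $z_v(s)$ increase with $s$, so $z_v(s)\ge e^{h_v-1}$. As
long as $z_v(s)\le e\,z_v(0)$ for all $v$, we also have
$z_v(s)\le e^{h_v+2}$. Lemma~\ref{lem_three} with $\zeta=e^{h_o-1}$,
together with equation~(\ref{eq_dist}), then gives
\[
Z_s(Y\oplus p\oplus q\oplus w)\le6e^6\,n\,e^{d(p,q)}z_w(s).
\]
Differentiating with respect to $s$, we get for every $w$
\[
\frac{d}{ds}\ln z_w(s)\le\frac{n^2}{2}\,\eta\cdot6e^6n<\frac12 .
\]
By continuity the assumed bound holds up to $s=1$. Hence
$z_w(1)\le\sqrt e\,z_w(0)<2z_w$. \qed
\end{proof}

\subsection{Two replicas}
Fix a level and write $\mu=\mu_j$. The Dirichlet form of a reversible
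move is half the equilibrium mean square change of a function under
that move. Let $\cE_1$ and $\cE_2$ be the forms of the local and
cluster moves.

\begin{lemma}\label{lem_two}
For all functions $f$ and $g$ of one replica,
\[
\Var_\mu f\le\kappa\,\bigl[\cE_1(f)+\cE_2\bigl(f(F)+g(F')\bigr)\bigr].
\]
\end{lemma}

\begin{proof}
Write $\nabla_\alpha f(F)=f(F\oplus\bar\alpha)-f(F)$, and let
$\langle\cdot\rangle$ denote the average over independent
$F,F'\sim\mu$.

\emph{Loops.} We pass from $F$ to $F'$ by flipping the loops $C$ of
$F\oplus F'$ one at a time, in an order depending only on that set.
Flipping loops in both replicas preserves their joint weight. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq_loops}
2\Var_\mu f\le m\Bigl\langle\sum_C\bigl(\nabla_Cf(F)\bigr)^2\Bigr\rangle .
\end{equation}

\emph{Splitting a loop.} Call an arc of $C$ from $p$ to $q$
\emph{short} if $\ell(\mathcal T[p,q])\le2D$. The whole loop, with
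$p=q$, is short. We claim that a short arc with at least two edges
splits at an interior vertex $y$ into two short arcs $\alpha_1$ and
$\alpha_2$.

If $\ell(\mathcal T[p,q])\le D$, take for $y$ the vertex after $p$ and
use~(\ref{eq_stretch}). Otherwise consider the midpoint of
$\mathcal T[p,q]$. The tree paths between consecutive vertices of the
arc together cover $\mathcal T[p,q]$. By~(\ref{eq_stretch}), some
vertex $y$ of the arc is therefore within $D/2$ of the midpoint. It is
neither $p$ nor $q$, and it is within $3D/2$ of both. This proves the
claim.

Orient $C$ and split it recursively down to single edges, by a rule
depending only on $C$. At each split
$\bar\alpha=\bar\alpha_1\oplus\bar\alpha_2$, so
\begin{align*}
\nabla_\alpha f(F)&=\nabla_{\alpha_1}f(F)+\nabla_{\alpha_2}f(F)+\Gamma,\\
\Gamma&=\nabla_{\alpha_2}f(F\oplus\bar\alpha_1)-\nabla_{\alpha_2}f(F).
\end{align*}
Thus $\nabla_Cf$ is a sum of at most $2m$ terms, one for each edge and
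one for each split. Edges of $\mathcal T$ contribute zero.
From~(\ref{eq_loops}),
\begin{equation}\label{eq_split}
\Var_\mu f\le m^2\Bigl\langle\sum_{e\in E}(\nabla_ef)^2
+\sum_{\rm splits}\Gamma^2\Bigr\rangle .
\end{equation}
A local move is accepted with probability at least $e^{-2D}$. The first
sum therefore has mean at most $2me^{2D}\cE_1(f)$.

\emph{Comparing two cluster moves.} Given $F\oplus F'$, a split is
determined by the vertex $p$ and the directed arc $\alpha_2$, which
starts at $y$. Let $\mathcal K$ be the set of configurations $K$ such
that $\alpha_2$ is contained in $F\oplus K$ or in
$F\oplus K\oplus\mathcal T[p,y]$. It depends only on $F$, $p$ and
$\alpha_2$.

Put $\tilde F=F\oplus\bar\alpha_1$ and
$\tilde F'=F'\oplus\bar\alpha_1$. Since $\alpha_1$ and $\alpha_2$ share
no edge, $\mathcal K$ is unchanged when $F$ is replaced by $\tilde F$.
It contains both $F'$ and $\tilde F'$. Define
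\[
\Delta(F,K)=\nabla_{\alpha_2}f(F)+\nabla_{\alpha_2}g(K).
\]
For every $K$ we have $\Gamma=\Delta(\tilde F,K)-\Delta(F,K)$, because
$g$ cancels. Averaging over $K\in\mathcal K$ gives
\begin{equation}\label{eq_guide}
\Gamma^2\le2\sum_{K\in\mathcal K}\frac{\mu(K)}{\mu(\mathcal K)}
\bigl[\Delta(F,K)^2+\Delta(\tilde F,K)^2\bigr].
\end{equation}
We compare both terms with
\[
\Sigma=\sum_{p,\alpha_2}\sum_F\sum_{K\in\mathcal K}
\mu(F)\mu(K)\,\Delta(F,K)^2 .
\]
Here $\alpha_2$ ranges over the short directed paths, and $p$ over the
vertices not interior to $\alpha_2$ with
$\ell(\mathcal T[p,y])\le2D$.

Sum the first term in the bracket of~(\ref{eq_guide}) over $F$, $F'$
and the splits, with weight $\mu(F)\mu(F')$. For fixed $F$, $p$ and
$\alpha_2$, the relevant $F'$ lie in $\mathcal K$. Their total weight
is at most the denominator $\mu(\mathcal K)$, so the result is at most
$\Sigma$.

For the second term, change variables to $(\tilde F,\tilde F')$. Given
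$p$ and $\alpha_2$ this is injective, since
$\tilde F\oplus\tilde F'=F\oplus F'$ determines $\alpha_1$. The edges
of $\bar\alpha_1$ on which $F$ and $F'$ agree lie in $\mathcal T[p,y]$.
Hence $\mu(F)\mu(F')\le e^{4D}\mu(\tilde F)\mu(\tilde F')$. Summing
over $\tilde F'\in\mathcal K$ as before gives at most $e^{4D}\Sigma$.

Finally, each term of $\Sigma$ corresponds to a cluster move on
$(F,K)$. Take $(a,b)=(p,p)$ or $(p,y)$, according to the case in the
definition of $\mathcal K$. The set $F\oplus K\oplus\mathcal T[a,b]$
contains $\alpha_2$, and its degree is even, hence $2$, at the interior
vertices of $\alpha_2$. So the move can trace $\alpha_2$. Distinct
pairs $(p,\alpha_2)$ give distinct choices in step 1.

The flipped edges on which $F$ and $K$ agree lie on two tree paths of
total length at most $4D$. The move is therefore accepted with
probability at least $e^{-8D}$, and $\Sigma\le4m^4e^{8D}\cE_2$. The
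second sum in~(\ref{eq_split}) thus has mean at most
$16m^4e^{12D}\cE_2$, which proves the lemma. \qed
\end{proof}

\subsection{Many replicas}
\begin{lemma}\label{lem_many}
The Markov chain of section~\ref{sec_algo} has spectral gap at least
$1/[156\,\kappa R(M+1)]$.
\end{lemma}

\begin{proof}
The choice of $M$ gives $\mu_j\le e\,\mu_{j-1}$. Let $\cE_3$ be the
form of an EMC update between levels $j$ and $j-1$, evaluated on
$f(F)+g(F')$. The update changes this sum by $\phi(F')-\phi(F)$, where
$\phi=f-g$. Its equilibrium flux is at least $\mu_j(F)\mu_j(F')/e$.
Hence $\Var_{\mu_j}\phi\le e\,\cE_3$, and
\begin{equation}\label{eq_emc}
\Var_{\mu_j}f\le2e\,\bigl(\cE_3+\Var_{\mu_{j-1}}g\bigr).
\end{equation}

Number the replicas from the coldest level to the hottest. Expand a
function of the whole population as $\Phi=\sum_A\Phi_A$. Here $\Phi_A$
depends only on the replicas in $A$, and has mean zero in each of
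them~\cite{ES}. The terms are orthogonal, so $\Var\,\Phi=\sum_iV_i$
with $V_i=\sum_{\max A=i}\|\Phi_A\|^2$.

Take $i$ at level $j\ge1$ and $k\ne l$ at level $j-1$. Let
$\mathcal F_{ikl}$ be the sum of three forms: EMC on $(i,k)$, the local
move on $k$, and the cluster move on $(k,l)$. Average $\Phi$ over all
replicas after $i$ other than $k$ and $l$. By Jensen's inequality this
does not increase $\mathcal F_{ikl}$. With the replicas before $i$ held
fixed, the result is
\[
{\rm const}+f(F_i)+g(F_k)+g'(F_l)+\rho_{ikl}.
\]
The remainder $\rho_{ikl}$ collects the $\Phi_A$ that involve at least
two of $i,k,l$ and no other replica after $i$. The mean of $\Var f$ is
$V_i$.

Equation~(\ref{eq_emc}) and lemma~\ref{lem_two} bound $\Var f$ by
$6\kappa\,\mathcal F_{ikl}(f+g+g')$. Each Dirichlet form is at most
twice the squared norm, so
\begin{equation}\label{eq_vi}
V_i\le12\kappa\,\mathcal F_{ikl}(\Phi)+72\kappa\,\|\rho_{ikl}\|^2 .
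\end{equation}

Now average over $(k,l)$ and sum over $i$. A given $\Phi_A$ can enter
$\rho_{ikl}$ only if $i$ is one level colder than the last element of
$A$. There are two cases.
\begin{itemize}
\item If $i\in A$, then $i$ is the last element of $A$ at its level,
and $\{k,l\}$ must contain the last element of $A$. This has
probability $2/R$.
\item If $i\notin A$, then $\{k,l\}$ must be the last two elements of
$A$. This has probability $2/[R(R-1)]$, for each of at most $R$ values
of $i$.
\end{itemize}
The total is at most $6/R$. The remainders in~(\ref{eq_vi}) therefore
contribute at most $(432\kappa/R)\Var\,\Phi\le\frac12\Var\,\Phi$.

At level $0$ the edges of $E$ are independent fair bits. There $V_i$ is
at most $m$ times the form of the local move on $i$.

Let $\cE$ be the form of the whole chain. The averaged forms
$\mathcal F_{ikl}$, summed over $i$, total at most $6R(M+1)\cE$. So do
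the local forms at level $0$. Thus
$\frac12\Var\,\Phi\le78\kappa R(M+1)\cE(\Phi)$. \qed
\end{proof}

The smallest equilibrium probability of the population satisfies
$\ln(1/P_{\min})\le R(M+1)m(D+1)$. The chain is lazy and reversible, so
from any initial condition its distance to equilibrium after $t$ steps
is at most $P_{\min}^{-1/2}e^{-t\cdot{\rm gap}}$. Together with
lemma~\ref{lem_rare}, this shows that accurate heights let us sample
any $\pi_w$ to accuracy $\delta$, in a time polynomial in $n$ and
$\ln(1/\delta)$.

\subsection{Finding the heights}\label{sec_heights}
We raise the lengths through the stages $k\ell/(2n)$, for
$k=0,\dots,2n$. From one stage to the next, each $\ln z_v$ changes by
at most $1/2$. At stage $0$ all the $z_v$ are equal, and $h=0$ is
exact.

Suppose that $h$ has error at most $1/2$, up to a constant, at stage
$k-1$. It is then accurate at stage $k$, so we can sample every $\pi_u$
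there. For an edge $e=uv$, with its current length,
\begin{equation}
z_v/z_u=\bigl\langle e^{\ell(F)-\ell(F\oplus e)}\bigr\rangle_{\pi_u},
\end{equation}
and the averaged quantity lies between $e^{-1}$ and $e^{1}$. By
Hoeffding's inequality, $O(n^2\ln(n/\delta))$ independent runs give
$\ln(z_v/z_u)$ to within $1/(2n)$, except with probability
$\delta/(8n^2)$. Adding these estimates along a spanning tree of $G$
gives heights with error at most $1/2$ at stage $k$.

There are at most $2n^2$ estimates, so all are correct with probability
at least $1-\delta/4$. We make each run long enough that the sampling
errors total less than $\delta/2$. If the heights ever differ by more
than $3$ across an edge, an estimate has failed and we stop with an
arbitrary output. At the last stage we sample $\pi_r$ and recover the
spins, with a random global sign. This proves theorem~\ref{thm_main}.

\section{Two applications}
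\subsection{A trap for the original algorithm}
We now prove theorem~\ref{thm_slow}. Take three rows of $2L$ spins and
put $\varepsilon=L^{-2}$. The couplings are as follows.
\begin{itemize}
\item Horizontal couplings are $1$ in the top and bottom rows, and $0$
in the middle row.
\item In odd columns the upper vertical coupling is $1$ and the lower
one is $-\varepsilon/2$.
\item In even columns both vertical couplings are $\varepsilon$.
\end{itemize}

When all unit bonds are satisfied, the two outer rows are either
parallel or antiparallel. Summing over the remaining spins, the ratio
of the two weights is
\begin{equation}
\bigl(e^{-x}\cosh2x\bigr)^L,\qquad x=\beta\varepsilon .
\end{equation}
The base is below $0.88$ at $x=0.3$ and above $1.38$ at $x=1$.

Let $\mathcal A$ be the set of configurations in which all unit bonds
and all negative bonds are satisfied. Let $\mathcal B$ be its
complement, and $Z_{\mathcal A}$, $Z_{\mathcal B}$ the restricted
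partition functions. At $\beta_0=0.3L^2$, configurations with a broken
unit bond have relative weight $e^{-0.6L^2+O(L)}$. So for large $L$ and
some $c>0$,
\begin{equation}\label{eq_trap}
Z_{\mathcal B}(\beta_0)/Z_{\mathcal A}(\beta_0)\le e^{-cL}.
\end{equation}
At the target $\beta=L^2$, on the other hand, $\mathcal A$ has
probability at most $1.38^{-L}$.

Call a replica \emph{cold} if its inverse temperature is at least
$\beta_0$. Start the replicas independently in equilibrium, with the
cold ones conditioned on $\mathcal A$. This law is stationary if we
reject every update that takes a cold replica out of $\mathcal A$. It
is therefore enough to bound, under this law, the probability of such
an update.

A cluster move flips only bonds on which the two replicas differ, so it
never leaves $\mathcal A$. A spin flip that leaves $\mathcal A$ costs
energy at least $1$, and is accepted with probability at most
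$e^{-\beta_0}$. An exchange can leave $\mathcal A$ only if it is
between inverse temperatures $\beta_1<\beta_0\le\beta_2$, with the
hotter configuration in $\mathcal B$. Its acceptance probability is at
most $e^{(\beta_0-\beta_1)(H_2-H_1)}$. The probability of this event is
then at most
\begin{equation}
\frac{Z_{\mathcal B}(\beta_0)\,
Z_{\mathcal A}(\beta_1+\beta_2-\beta_0)}
{Z_{\mathcal A}(\beta_1)\,Z_{\mathcal A}(\beta_2)}
\le\frac{Z_{\mathcal B}(\beta_0)}{Z_{\mathcal A}(\beta_0)},
\end{equation}
by the convexity of $\ln Z_{\mathcal A}$.

By~(\ref{eq_trap}), after $t$ updates all cold replicas are still in
$\mathcal A$ with probability at least $1-te^{-cL}$. The same must hold
for some deterministic initial condition. Since $N=6L$,
theorem~\ref{thm_slow} follows. The argument is unchanged if clusters
of either sign of the overlap are flipped.

\subsection{Crossing bonds}\label{sec_cross}
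Take a square lattice with free boundaries and add both diagonals to
each plaquette, with couplings $|J'|,|J''|\le1$ of any sign. Put
$a=\beta|J'|$ and $b=\beta|J''|$. This model is not planar, and
Pfaffian methods do not apply.

\begin{theorem}\label{thm_cross}
The conclusion of theorem~\ref{thm_main} holds, for arbitrary nearest
neighbour couplings $|J_{ij}|\le1$, if every plaquette satisfies
\begin{equation}\label{eq_cross}
\sinh2(a+b)\le\cosh2(a-b).
\end{equation}
\end{theorem}

For $a=b$ the condition is $a\le\frac14\ln(1+\sqrt2)\approx0.22$. It is
the condition under which Cai and Liu~\cite{CaiLiu} reduce the
eight-vertex model to perfect matchings. We use an explicit form of
that reduction.

\begin{proof}
In each plaquette, fix a pattern of the four sides that satisfies both
diagonals. Let $S$ be the set of sides on which the actual pattern
differs from it. Then $|S|$ is even. The diagonals contribute a factor
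$\omega(S)$, equal to $e^{a+b}$ when $|S|$ is $0$ or $4$. On the three
complementary pairs with $|S|=2$ it equals $e^{a-b}$, $e^{b-a}$ and
$e^{-a-b}$.

Replace the dual vertex by a complete graph on four terminals, one per
side, and two inner vertices. Define $t\ge0$ by
\[
6t^4=\cosh2(a-b)-\sinh2(a+b).
\]
Give the inner edge weight $1$, and each edge from a terminal to an
inner vertex weight $t$. Give the edge between terminals $i$ and $j$
weight $\omega(\{i,j\})-2t^2$. This is non-negative because
$6t^4\le e^{-2(a+b)}$.

Consider the perfect matchings of the two inner vertices together with
the terminals in $S$. Their total weight is $1$ for $|S|=0$ and
$\omega(S)$ for $|S|=2$. For $|S|=4$ it is
\[
2\cosh2(a-b)+e^{-2(a+b)}-12t^4=e^{2(a+b)} .
\]
In all three cases this is $\omega(S)\,e^{(a+b)(|S|/2-1)}$.

Attach terminal $i$ to the dual edge of side $i$ by an edge of weight
$e^{(a+b)/2}$ that is occupied exactly when $i\notin S$. Where this
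requires negating the edge variable, put the junction vertex in $X$.
The configurations in which every gadget vertex has degree $1$ then
reproduce the spin model.

To enforce degree $1$, put all gadget vertices in $X$. Raise any gadget
weight below $e^{-A}$ to $e^{-A}$. Then multiply each edge weight by
$e^{-A}$ for each of its ends that is a gadget vertex. A configuration
with a gadget vertex of higher degree loses a factor of at least
$e^{2A}$. For a suitable $A=O(N(1+\beta)+\ln(1/\delta))$, all lengths
are non-negative and the distribution is within $\delta/2$ of the
required one. After subdivision we have an instance of the problem of
section~1.2 with $n=O(NA)$. \qed
\end{proof}

\section{Conclusion}
Local moves, replica cluster moves and exchange Monte Carlo can take
exponential time on a planar spin glass. With one auxiliary tree, built
from the free energy of a mobile frustrated plaquette, the same three
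ingredients equilibrate every planar sample in polynomial time. They
also equilibrate a family of non-planar samples.

The exponent that our proof gives exceeds $100$, so the result is a
guarantee and not a practical recipe. Magnetic fields are not covered.
On a torus the algorithm samples the ensemble in which the boundary
conditions fluctuate between periodic and antiperiodic, and not a
prescribed one. The trap of theorem~\ref{thm_slow} is a constructed
sample. Whether the original algorithm is polynomial on typical $\pm J$
samples remains open.

\begin{thebibliography}{99}
\bibitem{Houdayer} J.~Houdayer, Eur. Phys. J. B {\bf 22}, 479 (2001).
\bibitem{HN} K.~Hukushima and K.~Nemoto, J. Phys. Soc. Jpn. {\bf 65},
1604 (1996).
\bibitem{SW} R.~H. Swendsen and J.-S. Wang, Phys. Rev. Lett. {\bf 57},
2607 (1986).
\bibitem{ZOK} Z.~Zhu, A.~J. Ochoa and H.~G. Katzgraber,
arXiv:1501.05630.
\bibitem{Chilin} C.~Chilin et al., arXiv:2605.25872.
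\bibitem{Wang} J.-S. Wang, arXiv:cond-mat/0506116.
\bibitem{Cain} M.~Cain et al., arXiv:2306.13123.
\bibitem{OpenAI} OpenAI, {\it A fully polynomial randomized
approximation scheme for perfect matchings in general graphs},
preprint, github.com/openai/math (2026).
\bibitem{LiuMeng} C.~Liu and B.~Meng, arXiv:2610.26803.
\bibitem{JSV} M.~Jerrum, A.~Sinclair and E.~Vigoda, J. ACM {\bf 51},
671 (2004).
\bibitem{TM} C.~K. Thomas and A.~A. Middleton, arXiv:0906.5519.
\bibitem{LiuExact} J.~Liu et al., arXiv:2608.24382.
\bibitem{Jorg} T.~J\"org, J.~Lukic, E.~Marinari and O.~C. Martin,
arXiv:cond-mat/0601480.
\bibitem{THM} C.~K. Thomas, D.~A. Huse and A.~A. Middleton,
arXiv:1103.1946.
\bibitem{ES} B.~Efron and C.~Stein, Ann. Statist. {\bf 9}, 586 (1981).
\bibitem{CaiLiu} J.-Y. Cai and T.~Liu, arXiv:1904.10493.
\end{thebibliography}
\end{document}
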